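\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Surgery on arcs bounds the asymptotic dimension of a curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{corone}{Corollary 1}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\as}{asdim}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sL}{\mathcal{L}}

\subjclass[2020]{57K20 (primary), 20F69 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bell and Fujiwara that a curve
graph has finite asymptotic dimension. The proof uses only surgery on
arcs and the number of edges in an ideal triangulation. In particular
it needs neither tight geodesics nor the hyperbolicity of the graph.
The bound obtained is linear in the Euler characteristic, and it holds
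for arc graphs as well.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotic dimension is a quasi-isometry invariant of metric spaces
that goes back to Gromov \cite{Gr}. One writes $\as X\le n$ when, for
each $r$, the space $X$ has a cover by sets of uniformly bounded
diameter, at most $n+1$ of which meet any one ball of radius $r$.

Let $S=S_{g,p}$ be the orientable surface of genus $g$ with $p$
punctures, where $3g-3+p>1$. Its \emph{curve graph} $X(S)$ has a vertex
for each isotopy class of essential nonperipheral simple closed curves,
and an edge for each pair of classes with disjoint representatives.
This graph is connected but not locally finite. The main result of Bell
and Fujiwara \cite[Corollary 1]{BF} is that $\as X(S)<\infty$. We
reprove it for all of these surfaces, in the following form.

\begin{corone}
Suppose $3g-3+p>1$. Then $\as X(S_{g,p})$ is finite. It is at most
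$24g+12p-25$ if $p\ge1$, and at most $24g-13$ if $p=0$.
\end{corone}

The original proof is a short covering argument resting on two deep
results: the hyperbolicity of $X(S)$, due to Masur and Minsky
\cite{MM1}, and Bowditch's finiteness theorem \cite{Bo} for the tight
geodesics of \cite{MM2}. Hyperbolicity now has a short proof
\cite{HPW}. Effective proofs of Bowditch's theorem were given by Webb
\cite{We}, who constructs and counts tight filling multipaths, and by
Watanabe \cite{Wa}, who uses subsurface projections. Webb's version
gives an exponential bound on $\as X(S)$. Using train tracks and the
space of ending laminations, Bestvina and Bromberg \cite{BB} obtained
the bounds $4g+p-3$ for $p\ge 1$ and $4g-4$ for $p=0$. With Rasmussen
\cite{BBR} they recovered these from a sequence of maps with quasi-tree
fibers. Those bounds are better than ours; what we gain is a proof that
uses none of the results in this paragraph.

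The idea is to push arcs and curves toward a fixed arc by surgery. If
two arcs are disjoint from a third arc or curve, then they are disjoint
from each other by the time the third has moved a distance $3$
(Lemma~\ref{shortcut}). So a ball collapses to a set of disjoint arcs
after moving a distance that depends only on its radius, and the size
of such a set is bounded by the topology of $S$. This one fact replaces
both hyperbolicity and Bowditch's theorem in the covering argument.

Several ingredients are borrowed. The cover by pieces of annuli is that
of \cite{BF}. The surgery is Hatcher's \cite{Ha}, in the form of the
unicorn arcs of Hensel, Przytycki and Webb \cite{HPW}. Operating on the
outermost arc first, so as to preserve disjointness, is the principle
behind Hatcher's flow and the dismantlability of arc graphs \cite{HOP}.
Lemma~\ref{shortcut} is a finite version of an observation of Bavard
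and Walker \cite[\S2.7]{BW}: two rays disjoint from a loop-filling ray
are disjoint from each other. A counterpart at infinity of our
collapse, that boundedly many infinite unicorn paths lead from a given
arc to a given boundary point, appears in work of Pho-On \cite{Ph} and
Przytycki and Sabok \cite{PS}.

Section 2 fixes notation, and Section 3 contains the main argument. We
deduce Corollary~\ref{curve} in Section 4. In Section 5 we observe that
the same proof gives a linear bound for arc graphs, where Fujiwara and
Schleimer \cite{FS} found a quadratic one. Two questions end the paper.

\section{Preliminaries}

We identify a graph with its vertex set, carrying the path metric $d$,
and write $N(x;r)$ for the closed ball of radius $r$ about $x$. Pulling
back covers shows that $\as X\le\as X'$ whenever $X$ has a bi-Lipschitz
embedding in $X'$.

In this section and the next we assume $p\ge1$. Give $S$ a complete
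hyperbolic metric of finite area. A \emph{curve} is a simple closed
geodesic. An \emph{arc} is an \emph{oriented} simple geodesic running
from a cusp to a cusp. Two geodesics \emph{cross} if they meet
transversely. Two arcs or curves cross at finitely many points, and if
they do not cross, then they are disjoint or equal as sets.

Let $Y$ be the graph whose vertices are the arcs and the curves, two
distinct vertices being adjacent when they do not cross. An ideal
triangulation of $S$ has $3(2g-2+p)$ edges, each with two orientations.
Hence a set of pairwise non-crossing arcs has at most
\[
D=6(2g-2+p)
\]
elements.

Let $\alpha$ be a path from a cusp to a cusp whose lifts to $\HH^2$
have distinct endpoints. The geodesic joining the endpoints of a lift
projects to the \emph{straightening} of $\alpha$. It is standard that
the straightening of an embedded path is simple, and so is an arc
(see \cite[\S1.2]{FM}). Also,
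\begin{equation}\label{straight}
\text{a vertex $b$ crosses the straightening of $\alpha$ at most as
often as it meets $\alpha$,}
\end{equation}
because a lift of $b$ that separates the endpoints of a lift of
$\alpha$ must meet that lift.

For a point $u$ on an arc $a$, let $a_u$ be the initial part of $a$
ending at $u$, and let $\bar a_u$ be its reverse. Suppose the arcs $a$
and $b$ cross at $u$. A lift of the path $a_u\bar b_u$ joins the
initial points of two crossing lifts of $a$ and $b$, and these points
are distinct. Let $U(a,b)$ be the set of straightenings of the paths
$a_u\bar b_u$, as $u$ ranges over all crossings. We forget
orientations here, so $U(a,b)=U(b,a)$. The members of $U(a,b)$ need
not be simple.

\begin{lemma}\label{unicorn}
Let $a$ and $b$ be arcs that cross. Then $U(a,b)$ has a simple member.
A vertex that crosses neither $a$ nor $b$ crosses no member of
$U(a,b)$.
\end{lemma}

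\begin{proof}
If $u$ is the first crossing along $b$, then $a_u\bar b_u$ is embedded.
A vertex that crosses neither $a$ nor $b$ cannot coincide with either
as a set. So it is disjoint from $a\cup b$, and \eqref{straight}
applies.
\end{proof}

\section{Collapsing property}

Fix an arc $o$, parametrized by $\mathbb{R}$, and let $O=N(o;1)$ be the
set of vertices that do not cross it. For $a\in O$, put $t(a)=\infty$
and $\phi(a)=a$. For any other vertex $a$, let $t(a)$ be the first time
at which $o$ crosses $a$, and let $u=o(t(a))$. Define $\phi(a)$ to be
the straightening of the oriented path
\[
a_u\,\bar o_u\quad\text{if $a$ is an arc},\qquad\qquad
o_u\,a\,\bar o_u\quad\text{if $a$ is a curve}.
\]
In the second case the path goes once around $a$, in a direction chosen
once and for all. Its lift has distinct endpoints, since translation
along a lift of $a$ does not fix the initial point of a geodesic
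crossing that lift. As $o_u$ meets $a$ only at $u$, the first path is
embedded, and the second becomes embedded after a small push. So in
both cases $\phi(a)$ is an arc. We call $a,\phi(a),\phi^2(a),\dots$
the \emph{orbit} of $a$.

\begin{lemma}\label{surgery}
Let $a\notin O$, and let $b$ be a vertex with $t(a)\le t(b)$.
\begin{enumerate}
\item The orbit of $a$ reaches $O$.
\item If $b$ does not cross $a$, then $b$ does not cross $\phi(a)$.
In particular, $d(a,\phi(a))\le1$.
\item If $a$ and $b$ are arcs, then $U(\phi(a),b)\subset U(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\phi(a)$ is an arc, we may assume that $a$ is one. Push the
second part of $a_u\bar o_u$ off $o$, to the side from which $a_u$
arrives. The new path meets $o$ only at the crossings that precede $u$
along $a$. By \eqref{straight}, $\phi(a)$ crosses $o$ fewer times than
$a$ does.

(2) The path defining $\phi(a)$ can be pushed off $a$, to the side from
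which $o_u$ arrives. This settles the case where $b$ equals $a$ as a
set. Otherwise $b$ is disjoint from $a$. Then $u\notin b$, and
$t(a)\le t(b)$ shows that $b$ is disjoint from $o_u$ too. So $b$ misses
the path defining $\phi(a)$, and \eqref{straight} applies.

(3) Suppose a lift $\tilde b$ of $b$ crosses a lift $\gamma$ of
$\phi(a)$. The geodesic $\gamma$ is one side of a triangle with two
ideal vertices, whose other sides are lifts of $a_u$ and $o_u$. The
first of these lies on a lift $\tilde a$ of $a$ with the same initial
point as $\gamma$. Since $\tilde b$ separates the endpoints of
$\gamma$, it crosses one of the other two sides, possibly at their
common vertex. It cannot cross the lift of $o_u$ before that vertex,
because $t(a)\le t(b)$. Hence $\tilde b$ crosses $\tilde a$. The
crossing pairs $(\gamma,\tilde b)$ and $(\tilde a,\tilde b)$ have the
same initial points, so they determine the same geodesic.
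\end{proof}

By (1) and (2), $Y$ is connected.

We now move the members of a finite set $F\subset Y$ along their
orbits, one step at a time, always choosing one that $o$ crosses first.
Formally, put $x_0=x$ for each $x\in F$. Given the positions $x_i$ at
time $i$, choose $y\in F$ with $t(y_i)$ least, and set
$y_{i+1}=\phi(y_i)$ and $x_{i+1}=x_i$ for $x\ne y$. Different members
of $F$ may come to occupy the same position. We call this a \emph{flow}
of $F$. Lemma~\ref{surgery} gives the following for all $x,y\in F$ and
$i\le j$.
\begin{enumerate}
\item[(a)] The sequence $x_0,x_1,\dots$ runs through the orbit of $x$,
with pauses, and ends in $O$. Its steps have length at most $1$.
\item[(b)] If $d(x_i,y_i)\le1$, then $d(x_j,y_j)\le1$. So if $x$ and
$y$ are joined by a path of length $k$ in $F$, then $d(x_j,y_j)\le k$.
\item[(c)] If $x_i$ and $y_i$ are arcs, then so are $x_j$ and $y_j$,
and $U(x_j,y_j)\subset U(x_i,y_i)$.
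\end{enumerate}

The next lemma is the heart of the proof.

\begin{lemma}\label{shortcut}
Let $x,y,z\in F$ and $i\le j$. Suppose that $x_i$ and $z_i$ are arcs
that do not cross $y_i$, and that $d(y_i,y_j)\ge3$. Then $x_j$ and
$z_j$ do not cross.
\end{lemma}

\begin{proof}
Suppose they cross. By Lemma~\ref{unicorn} there is a simple
$c\in U(x_j,z_j)$, which we orient to get a vertex of $Y$. By (b),
$y_j$ crosses neither $x_j$ nor $z_j$, so by Lemma~\ref{unicorn} it
does not cross $c$. By (c) we have $c\in U(x_i,z_i)$, so for the same
reason $y_i$ does not cross $c$. Thus $d(y_i,y_j)\le2$, a
contradiction.
\end{proof}

For an integer $r\ge1$, put $\rho(r)=r(2r+3)$.

\begin{prop}\label{collapse}
Consider a flow of $F$, and a subset $B\subset F$ any two members of
which are joined by a path in $B$ of length at most $r$. If
$d(v,v_j)\ge\rho(r)$ for some $v\in B$, then the vertices $x_j$,
$x\in B$, are pairwise non-crossing arcs.
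\end{prop}

\begin{proof}
For $0\le k\le r$, let $i_k$ be the first time $i$ at which
$d(v,v_i)=k(2r+3)$. By (a), $0=i_0<i_1<\dots<i_r\le j$. By (b), we have
$d(y_i,v_i)\le r$ for all $y\in B$ and all $i$. Therefore
\begin{equation}\label{moves}
d(y_{i_k},y_{i_{k+1}})\ge(2r+3)-2r=3\qquad(y\in B,\ 0\le k<r).
\end{equation}
In particular every member of $B$ has moved by time $i_1$, and is an
arc from then on.

We show by induction on $k=1,\dots,r$ that if $x$ and $z$ are joined by
a path in $B$ of length at most $k$, then $x_{i_k}$ and $z_{i_k}$ do
not cross. For $k=1$ this is (b). If the path has length at most $k+1$,
where $1\le k<r$, choose $y$ on it at most $k$ steps from each end. By
induction, neither $x_{i_k}$ nor $z_{i_k}$ crosses $y_{i_k}$. By
\eqref{moves} and Lemma~\ref{shortcut}, $x_{i_{k+1}}$ and $z_{i_{k+1}}$
do not cross. The case $k=r$, together with (b), proves the
proposition.
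\end{proof}

\begin{thm}\label{main}
The graph $Y$ has asymptotic dimension at most $2D-1$.
\end{thm}

\begin{proof}
Fix an integer $r\ge1$ and put $L=\rho(2r)+2r+2$. Write $|x|=d(x,o)$,
and divide $Y$ into the annuli
\[
A_n=\{x\in Y\mid nL\le|x|<(n+1)L\},\qquad n\ge0.
\]
For $n\ge1$ and $x\in Y$, let $q_n(x)$ be the first vertex $z$ in the
orbit of $x$ with $|z|\le(n-1)L+1$. It exists because the orbit reaches
$O$. Cover $Y$ by $A_0$ and the fibers of the maps $q_n|_{A_n}$,
$n\ge1$.

\smallskip
\noindent\textbf{Claim:} for each $n\ge1$,
\begin{enumerate}
\item $d(x,q_n(x))\le\rho(2L)$ for all $x\in A_n$; and
\item $q_n$ takes at most $D$ values on $A_n\cap N(w;r)$, for all
$w\in Y$.
\end{enumerate}
\smallskip

For (1), take a flow of the vertex set $F$ of a geodesic from $x$ to
$o$. Let $y\in F$ be the vertex with $|y|=(n-1)L$, and let $B$ be the
segment from $x$ to $y$, which has length less than $2L$. Since $o$
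never moves, (b) gives $|y_j|\le(n-1)L$ for all $j$. If (1) fails, then
by (a) there is a time $j$, before $x$ arrives at $q_n(x)$, at which
$d(x,x_j)=\rho(2L)$. Proposition~\ref{collapse} gives $d(x_j,y_j)\le1$,
so $|x_j|\le(n-1)L+1$. This contradicts the definition of $q_n(x)$.

For (2), it is enough to treat a finite nonempty subset $E$ of
$A_n\cap N(w;r)$. Join $w$ to each member of $E$ by a geodesic, let
$F=B$ be the set of all vertices used, and take a flow of $F$. Any two
members of $B$ are joined by a path in $B$ of length at most $2r$. Pick
$v\in E$. Since $|v|\ge L$ and the orbit of $v$ reaches $O$, there is a
first time $j$ with $d(v,v_j)=\rho(2r)$. For $x\in E$ and $i\le j$,
property (b) gives
\[
|x_i|\ge|v_i|-2r\ge nL-\rho(2r)-2r=(n-1)L+2.
\]
So $x$ has not arrived at $q_n(x)$ by time $j$, and hence
$q_n(x)=q_n(x_j)$. By Proposition~\ref{collapse}, the vertices $x_j$,
$x\in E$, are pairwise non-crossing arcs. There are at most $D$ of
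them, which proves (2).

By (1), every set in the cover has diameter at most $2\rho(2L)$. Since
$L>2r$, a ball of radius $r$ meets at most two annuli. By (2), it meets
at most $2D$ sets of the cover.
\end{proof}

\begin{remark*}
For comparison, here is the general criterion \cite[Theorem 1]{BF},
with its authors' argument in our notation. Let a $\delta$-hyperbolic
graph carry a family $\sL$ of geodesics joining all pairs of vertices.
Suppose there are $\ell$ and $D'$ such that, whenever $c$ lies on an
$\sL$-geodesic from $a$ to $b$ at distance at least $s+\ell$ from both
ends, at most $D'$ vertices of $N(c;2\delta)$ lie on $\sL$-geodesics
from $N(a;s)$ to $N(b;s)$. Then the graph has asymptotic dimension at
most $2D'-1$.

To see this, fix a vertex $o$, take an integer $L>2r+\ell+\delta$, and
keep $A_0$ and $A_1$ whole. For $x\in A_n$, $n\ge2$, let $q_n(x)$ be
the vertex at distance $(n-1)L$ from $o$ on a chosen $\sL$-geodesic
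from $o$ to $x$. Then $d(x,q_n(x))<2L$. For $x,y\in A_n\cap N(w;r)$,
the thin triangle $oxy$ gives $d(q_n(x),q_n(y))\le2\delta$, so the
hypothesis with $s=2r$ leaves at most $D'$ values for $q_n(y)$. The
difficulty of that route lies entirely in verifying the hypotheses for
$X(S)$, and this is what Proposition~\ref{collapse} avoids.
\end{remark*}

\section{Curve graph}

It remains to compare $X(S)$ with $Y$. The two comparisons needed are
well known; see \cite{MM2,KP} for the first and \cite{HPW,Ph} for the
second. We include their proofs.

\begin{cor}\label{curve}
Suppose $3g-3+p>1$. Then $\as X(S_{g,p})$ is finite. It is at most
$24g+12p-25$ if $p\ge1$, and at most $24g-13$ if $p=0$.
\end{cor}

\begin{proof}
First let $p\ge1$. Taking geodesic representatives makes $X=X(S)$ a
subgraph of $Y$. For a curve $a$, put $\pi(a)=\{a\}$. For an arc $a$,
take a regular neighborhood of $a$ together with the punctures at its
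ends, and let $\pi(a)\subset X$ consist of its essential nonperipheral
boundary components. The interior of this neighborhood is a
thrice-punctured sphere and $S$ is not, so $\pi(a)$ is nonempty.

The map $\pi$ is equivariant under the mapping class group, which has
finitely many orbits of edges in $Y$ by the classification of surfaces.
As $X$ is connected, there is a constant $K$ bounding the diameter in
$X$ of $\pi(a)\cup\pi(b)$ for all adjacent $a,b\in Y$. Hence
$d_Y\le d_X\le Kd_Y$ on $X$, and Theorem~\ref{main} gives
\[
\as X\le\as Y\le 2D-1=24g+12p-25.
\]

Now let $p=0$, so that $g\ge2$. Fix a hyperbolic metric on $S$, and
obtain $S'$ by removing a point that lies on none of the countably many
simple closed geodesics. Taking geodesic representatives in $S$ defines
a $1$-Lipschitz map $X(S)\to X(S')$. An essential nonperipheral simple
closed curve in $S'$ bounds no disk in $S$, so filling in the puncture
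defines a $1$-Lipschitz left inverse. Thus $X(S_{g,0})$ embeds
isometrically in $X(S_{g,1})$, and the first case applies.
\end{proof}

\section{Arc graphs}

Let $\Delta$ be a nonempty set of punctures of $S$. The \emph{arc
graph} $\mathcal{A}(S,\Delta)$ has a vertex for each unoriented arc
with both ends in $\Delta$, and an edge for each disjoint pair.
Fujiwara and Schleimer \cite{FS} bounded its asymptotic dimension by
$\frac12(4g+p)(4g+p-3)-2$ and asked how tight this is. The growth is in
fact at most linear.

\begin{cor}\label{arc}
If $p\ge1$ and $3g-3+p>1$, then
$\as\mathcal{A}(S_{g,p},\Delta)\le24g+12p-25$.
\end{cor}

\begin{proof}
Let $Y_\Delta$ be the subgraph of $Y$ spanned by the arcs with both
ends in $\Delta$, with its own path metric, and choose $o\in Y_\Delta$.
The only vertices constructed in Section 3 are the arcs $\phi(a)$ and
the simple members of the sets $U(a,b)$. These lie in $Y_\Delta$ when
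$a$ and $b$ do. So that section applies word for word to $Y_\Delta$,
and $\as Y_\Delta\le2D-1$. Choosing an orientation for each arc embeds
$\mathcal{A}(S,\Delta)$ isometrically in $Y_\Delta$.
\end{proof}

\section{Some open problems}

We have counted crudely, allowing every oriented edge of a
triangulation and then doubling the total where two annuli meet.

\begin{question}
Can a finer surgery argument recover the bounds of \cite{BB}? Does the
bound $4g+p-3$ hold for arc graphs too?
\end{question}

Outermost surgery is also available for disks in a handlebody and for
spheres in a connected sum of copies of $S^1\times S^2$, see
\cite{HOP}. Our definition of $U(a,b)$, however, depends on arcs
having initial points.

\begin{question}
Is there an analog of Proposition~\ref{collapse} for disk graphs or
sphere graphs?
\end{question}

\begin{thebibliography}{99}

\bibitem{BW} J.~Bavard and A.~Walker, \emph{The Gromov boundary of the
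ray graph}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7647--7678;
arXiv:1608.04475.

\bibitem{BF} G.~Bell and K.~Fujiwara, \emph{The asymptotic dimension of
a curve graph is finite}, J. Lond. Math. Soc. (2) \textbf{77} (2008),
33--50.

\bibitem{BB} M.~Bestvina and K.~Bromberg, \emph{On the asymptotic
dimension of the curve complex}, Geom. Topol. \textbf{23} (2019),
2227--2276.

\bibitem{BBR} M.~Bestvina, K.~Bromberg and A.~J.~Rasmussen,
\emph{Disintegrating the curve complex}, arXiv:2510.03980.

\bibitem{Bo} B.~H.~Bowditch, \emph{Tight geodesics in the curve
complex}, Invent. Math. \textbf{171} (2008), 281--300.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton Univ. Press, 2012.

\bibitem{FS} K.~Fujiwara and S.~Schleimer, \emph{Asymptotic dimensions
of the arc graphs and disk graphs}, Algebr. Geom. Topol. \textbf{24}
(2024), 2655--2672.

\bibitem{Gr} M.~Gromov, \emph{Asymptotic invariants of infinite
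groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note
Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{Ha} A.~Hatcher, \emph{On triangulations of surfaces}, Topology
Appl. \textbf{40} (1991), 189--194.

\bibitem{HOP} S.~Hensel, D.~Osajda and P.~Przytycki, \emph{Realisation
and dismantlability}, Geom. Topol. \textbf{18} (2014), 2079--2126.

\bibitem{HPW} S.~Hensel, P.~Przytycki and R.~C.~H.~Webb, \emph{1-slim
triangles and uniform hyperbolicity for arc graphs and curve graphs},
J. Eur. Math. Soc. \textbf{17} (2015), 755--762.

\bibitem{KP} M.~Korkmaz and A.~Papadopoulos, \emph{On the arc and curve
complex of a surface}, Math. Proc. Cambridge Philos. Soc. \textbf{148}
(2010), 473--483.

\bibitem{MM1} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of
curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{MM2} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of
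curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10}
(2000), 902--974.

\bibitem{Ph} W.~Pho-On, \emph{Infinite unicorn paths and Gromov
boundaries}, Groups Geom. Dyn. \textbf{11} (2017), 353--370.

\bibitem{PS} P.~Przytycki and M.~Sabok, \emph{Unicorn paths and
hyperfiniteness for the mapping class group}, Forum Math. Sigma
\textbf{9} (2021), e36.

\bibitem{Wa} Y.~Watanabe, \emph{Uniform local finiteness of the curve
graph via subsurface projections}, Groups Geom. Dyn. \textbf{10}
(2016), 1265--1286.

\bibitem{We} R.~C.~H.~Webb, \emph{Combinatorics of tight geodesics and
stable lengths}, Trans. Amer. Math. Soc. \textbf{367} (2015),
7323--7342.

\end{thebibliography}

\end{document}
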